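\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\pS}{p_{\rm S}(\sigma)}
\newcommand{\pJL}{p_{\rm JL}(\sigma)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Type I blow-up for the H\'enon parabolic equation]
{The exact range of Type I blow-up for radial solutions of the H\'enon parabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study radial solutions, of arbitrary sign, of $\partial_tu=\Delta u+|x|^\sigma|u|^{p-1}u$ in a ball of $\R^N$ with zero boundary values, for all $N\ge1$, $p>1$, and $\sigma>0$. Hisa and Seki showed that nonnegative solutions exhibit only Type I blow-up if $p$ lies strictly between the Sobolev exponent $\pS$ and the Joseph--Lundgren exponent $\pJL$. We prove that Type II blow-up occurs if and only if either $p\ge\pJL$, or $p=\pS$ and $N\in\{3,4,5\}$. For nonnegative solutions it occurs if and only if $p\ge\pJL$. We also prove that a radial solution obeys the Type I lower bound if and only if the origin is a blow-up point, and that Type I blow-up at the origin is asymptotically self-similar.
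\end{abstract}
\maketitle

\section{Introduction}
\subsection{The H\'enon parabolic equation}
We consider the problem
\begin{equation}\label{eq:P}
\left\{
\begin{array}{ll}
\partial_tu=\Delta u+|x|^\sigma|u|^{p-1}u,\quad & x\in B_R,\ t\in(0,T),\\[3pt]
u=0, & x\in\partial B_R,\ t\in(0,T),\\[3pt]
u(x,0)=u_0(x), & x\in B_R,
\end{array}
\right.
\end{equation}
where $B_R=\{x\in\R^N;|x|<R\}$, $N\ge1$, $p>1$, and $\sigma>0$. The function $u_0\in C(\overline{B_R})$ is radial and vanishes on $\partial B_R$, and it may change sign. Let $T$ be the maximal existence time, and set
\[
M(t):=\|u(\cdot,t)\|_{L^\infty(B_R)},\qquad m:=\frac{2+\sigma}{p-1}.
\]
If $T<\infty$, then $M(t)\to\infty$ as $t\nearrow T$. The blow-up set $B(u_0)$ consists of the points $x$ such that $u$ is unbounded near $(x,T)$. As in \cite{HS}, the blow-up is of Type I if
\[
M(t)\le C(T-t)^{-m/2}\quad\text{for}\quad 0<t<T,
\]
and of Type II otherwise. The relevant exponents are
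\[
\pS:=\frac{N+2+2\sigma}{N-2},\qquad
\pJL:=1+\frac{2(2+\sigma)}{N-4-\sigma-\sqrt{(2N-2+\sigma)(2+\sigma)}},
\]
with $\pS:=\infty$ for $N\le2$ and $\pJL:=\infty$ for $N\le10+4\sigma$.

Whether a solution can blow up at the zero of the potential was studied in \cite{GLS,GS11,GS18}. For nonnegative radial solutions, Phan \cite{Phan13,Phan17} obtained singularity estimates, and the Type I bound when $p<\pS$. A Liouville theorem without symmetry in that range was recently proved in \cite{GWY}. Filippas and Tertikas \cite{FT} found backward self-similar solutions for $\pS<p<\pJL$. Mukai and Seki \cite{MS} constructed Type II solutions, with exact rates, for $p>\pJL$.

The closest work to ours is that of Hisa and Seki \cite{HS}. For $\pS<p<\pJL$ they proved that the blow-up of nonnegative radial solutions is of Type I. They also showed that threshold solutions blow up at the origin and satisfy
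\begin{equation}\label{eq:lower}
M(t)\ge c(T-t)^{-m/2}\quad\text{for}\quad 0<t<T,
\end{equation}
and asked to what extent \eqref{eq:lower} holds for general solutions \cite[Remark~1.7]{HS}. Their Type I theorem does not cover sign-changing solutions or the two endpoint exponents.

More is known for $\sigma=0$. Matano and Merle \cite{MM04,MM09} excluded radial Type II blow-up for $p_{\rm S}(0)<p<p_{\rm JL}(0)$, and also for $p=p_{\rm S}(0)$ if $u\ge0$. Type II solutions exist for $p>p_{\rm JL}(0)$ \cite{HV} and for $p=p_{\rm JL}(0)$ \cite{Seki}. For $p=p_{\rm S}(0)$, sign-changing Type II solutions exist when $3\le N\le6$; see the formal analysis \cite{FHV} and the constructions \cite{Sch,DMW,DMWZZ,Har}. After the work of Wang and Wei \cite{WW} on nonnegative solutions, Miura, Takahashi, and Zhou \cite{MTZ} excluded Type II blow-up at this exponent for $N\ge7$, and blow-up with bounded energy for $N\ge6$. See also \cite{JK} for radial solutions in dimension six.

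\subsection{Main results}
Theorem~\ref{Thm:A} determines all the parameters for which radial Type II blow-up occurs.

\begin{theorem}\label{Thm:A}
Assume $N\ge1$, $p>1$, and $\sigma>0$.
\begin{itemize}
\item[(i)] Problem~\eqref{eq:P} has a radial solution exhibiting Type II blow-up if and only if
\[
p\ge\pJL,\qquad\text{or}\qquad p=\pS\ \text{ and }\ 3\le N\le5.
\]
\item[(ii)] It has a nonnegative radial solution exhibiting Type II blow-up if and only if $p\ge\pJL$.
\end{itemize}
\end{theorem}

Theorem~\ref{Thm:B} answers the question about \eqref{eq:lower} for every radial solution and every $p$. It involves the profile equation
\begin{equation}\label{eq:profile}
\varphi''+\Big(\frac{N-1}{y}-\frac y2\Big)\varphi'-\frac m2\varphi+y^\sigma|\varphi|^{p-1}\varphi=0,\quad y>0.
\end{equation}

\begin{theorem}\label{Thm:B}
Assume $N\ge1$, $p>1$, and $\sigma>0$. Let $u$ be a radial solution of problem~\eqref{eq:P} with $T<\infty$. Then exactly one of the following holds.
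\begin{itemize}
\item[(a)] $0\notin B(u_0)$, and $c(T-t)^{-\frac1{p-1}}\le M(t)\le C(T-t)^{-\frac1{p-1}}$ for $0<t<T$.
\item[(b)] $0\in B(u_0)$, and there is a bounded solution $\varphi\in C^2([0,\infty))$ of \eqref{eq:profile} with $\varphi(0)\ne0$ and $\varphi'(0)=0$ such that
\[
\lim_{t\nearrow T}\ \sup_{x\in B_R}\Big|(T-t)^{m/2}u(x,t)-\varphi\Big(\frac{|x|}{\sqrt{T-t}}\Big)\Big|=0.
\]
\item[(c)] $0\in B(u_0)$, and $(T-t)^{m/2}|u(0,t)|\to\infty$ as $t\nearrow T$.
\end{itemize}
Case {\rm(b)} requires $p>\pS$. In particular, $(T-t)^{m/2}M(t)$ has a limit in $[0,\infty]$, and \eqref{eq:lower} holds if and only if $0\in B(u_0)$.
\end{theorem}

Thus, for $\pS<p<\pJL$, every radial solution that blows up at the origin satisfies (b). The next two theorems contain the endpoint cases of Theorem~\ref{Thm:A}.

\begin{theorem}\label{Thm:C}
Assume $N\ge3$, $p=\pS$, and $\sigma>0$.
\begin{itemize}
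\item[(i)] Let $u$ be a radial solution of problem~\eqref{eq:P} with $T<\infty$. If $u\ge0$ or $N\ge6$, then $0\notin B(u_0)$.
\item[(ii)] If $3\le N\le5$, there is a radial solution, bounded from below, which exhibits Type II blow-up with $B(u_0)=\{0\}$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{Thm:D}
Assume $\sigma>0$, $N>10+4\sigma$, and $p\ge\pJL$. For every $k>0$ there is a nonnegative radial solution of problem~\eqref{eq:P} such that $T<\infty$, $B(u_0)=\{0\}$, and $(T-t)^kM(t)\to\infty$ as $t\nearrow T$.
\end{theorem}

\begin{remark}\rm
(i) The dimensions in Theorem~\ref{Thm:C} differ from those for $\sigma=0$. The six-dimensional solution of \cite{Har} is driven by the spatially constant blow-up solution, which has no counterpart for $\sigma>0$.

(ii) The new case of Theorem~\ref{Thm:D} is $p=\pJL$. Unlike \cite{MS}, we do not determine exact Type II rates.

(iii) We make no claim about nonradial solutions. For $\sigma=0$ in $\R^N$, these can exhibit Type II blow-up for every $p>p_{\rm S}(0)$ \cite{QS26}.
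\end{remark}

As in \cite{CFG,HS}, we follow the value $u(0,t)$ by intersection numbers. For $N\ge6$, Theorem~\ref{Thm:C} follows from two incompatible estimates of the energy dissipated while the outermost bubble shrinks. The upper estimate uses a quantization inequality in the spirit of Topping \cite{Top}. An outermost concentration scale is also used, in a different argument, in \cite{MTZ}. For $N\le5$ we show that a suitable threshold solution cannot concentrate slowly.

Section~2 contains preliminary results. In Section~3 we prove Theorem~\ref{Thm:B} and reduce Theorem~\ref{Thm:A} to Theorems~\ref{Thm:C} and \ref{Thm:D}. The two parts of Theorem~\ref{Thm:C} are proved in Sections~4 and 5, and Theorem~\ref{Thm:D} in Section~6.

\section{Preliminaries}
By scaling we take $R=1$. We write radial functions as functions of $r=|x|$, and put $f(u):=r^\sigma|u|^{p-1}u$. If $T<\infty$, we set
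\[
u_\lambda(x,t):=\lambda^mu(\lambda x,T+\lambda^2t),\qquad w(y,s):=(T-t)^{m/2}u(y\sqrt{T-t},t),
\]
where $s=-\log(T-t)$. Then $u_\lambda$ solves the equation in \eqref{eq:P}, and
\[
w_s=\Delta w-\tfrac12y\cdot\nabla w-\tfrac m2w+|y|^\sigma|w|^{p-1}w,\quad |y|<e^{s/2}.
\]
Limits of rescaled solutions are taken along subsequences, by parabolic estimates.

\subsection{Intersection numbers}
Let $\Z_{[a,b]}(g)$ be the number of sign changes of $g$ on $[a,b]$. We consider radial classical solutions of
\begin{equation}\label{eq:lin}
W_t=\Delta W+VW,
\end{equation}
where $V$ is radial and locally H\"older continuous. The following result is due to \cite{Ang,CP}; see also \cite[Theorem~52.28]{QS19}.

\begin{proposition}\label{Prop:zero}
Let $0\le a<b$, and let $W\not\equiv0$ solve \eqref{eq:lin} in $\{a\le r\le b\}\times(t_1,t_2)$. Assume that on each boundary sphere $W$ vanishes either identically or nowhere. Then $\Z_{[a,b]}(W(\cdot,t))$ is finite and nonincreasing, and it drops whenever $W=W_r=0$ at a point of $[a,b]$. The monotonicity extends to $t=t_1$ if $W$ is continuous and the assumptions on $V$ and on the boundary hold up to $t_1$.
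\end{proposition}

\begin{lemma}\label{Lem:UC}
If a radial solution of \eqref{eq:lin} in $B_K\times(t_1,t_2)$ satisfies $W(0,t)\equiv0$, then $W\equiv0$. Moreover, for every $\eps>0$, radial solutions in $B_{2K}\times(-1,0]$ satisfy
\begin{equation}\label{eq:UC}
\|W(\cdot,0)\|_{L^\infty(B_K)}\le\eps\sup|W|+C\sup_{-1<t\le0}|W(0,t)|,
\end{equation}
where $C$ depends only on $N$, $\eps$, $K$, and a H\"older bound for $V$.
\end{lemma}

\begin{proof}
If $W(b,t_0)\ne0$, then Proposition~\ref{Prop:zero} applies on $[0,b]$ for $t$ near $t_0$. The finite number $\Z_{[0,b]}(W(\cdot,t))$ would drop at every such time, which is absurd. If \eqref{eq:UC} failed, there would be solutions $W_j$ with $\sup|W_j|=1$, $\|W_j(\cdot,0)\|_{L^\infty(B_K)}\ge\eps$, and $W_j(0,\cdot)\to0$. Their limit contradicts the first assertion.
\end{proof}

\subsection{Singularity estimate}
We extend an estimate of Phan \cite{Phan13} to sign-changing solutions. We use the Liouville theorem of Bartsch, Pol\'a\v cik, and Quittner \cite{BPQ}: \emph{for $p>1$, a bounded classical solution of $v_s=v_{zz}+|v|^{p-1}v$ in $\R\times\R$ whose number of sign changes is bounded uniformly in $s$ vanishes identically.}

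\begin{proposition}\label{Prop:sing}
Let $u$ be a radial solution of problem~\eqref{eq:P} with $\Z_{[0,1]}(u(\cdot,t))\le k$ for $t_1<t<t_2$, where $t_2\le T$. Then there is $C=C(N,p,\sigma,k)$ such that
\[
r^\sigma|u|^{p-1}\le C\big(r^{-2}+(t-t_1)^{-1}+(t_2-t)^{-1}\big)\quad\text{in}\quad(0,1]\times(t_1,t_2).
\]
If also $r^m|u(r,t_1)|\le k$, then the term $(t-t_1)^{-1}$ can be omitted.
\end{proposition}

\begin{proof}
We may assume $t_2<\infty$. Put $P=(r^\sigma|u|^{p-1})^{1/2}$ and $\Gamma=\{r=0\}\cup\{t=t_1\}\cup\{t=t_2\}$. Suppose that the estimate fails along solutions $u_j$. The doubling lemma \cite[Lemma~5.1]{PQS} gives points $(r_j,\tau_j)$, with values $P_j$, at parabolic distance more than $2j/P_j$ from $\Gamma$, such that $P\le2P_j$ within distance $j/P_j$. The functions
\[
v_j(z,s)=u_j(r_j+z/P_j,\tau_j+s/P_j^2)/|u_j(r_j,\tau_j)|
\]
are uniformly bounded there, and solve
\[
v_s=v_{zz}+\frac{N-1}{P_jr_j+z}v_z+\Big(1+\frac z{P_jr_j}\Big)^\sigma|v|^{p-1}v.
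\]
Since $P_jr_j\to\infty$, they converge to a bounded solution of the one-dimensional equation for $s\in\R$, with $|v(0,0)|=1$. It is defined on the line, or on a half-line with zero boundary value. After an odd reflection it has at most $2k+1$ sign changes. This contradicts the Liouville theorem.

For the last assertion, remove $\{t=t_1\}$ from $\Gamma$. The only new case is that $P_j^2(\tau_j-t_1)$ stays bounded. The initial values of $v_j$ are then $O((P_jr_j)^{-2/(p-1)})$. Hence the limit is a bounded solution with zero initial value, which contradicts $|v(0,0)|=1$.
\end{proof}

By Propositions~\ref{Prop:zero} and \ref{Prop:sing} with $t_1=T/2$, every radial solution with $T<\infty$ satisfies
\begin{equation}\label{eq:sing}
r^\sigma|u|^{p-1}\le C_0\big(r^{-2}+(T-t)^{-1}\big)\quad\text{in}\quad(0,1]\times[0,T).
\end{equation}

\subsection{Steady states and self-similar profiles}
Let $U_a$ be the regular radial solution of $\Delta U+f(U)=0$ with $U_a(0)=a$. For $a>0$ we have $U_a(r)=aU_1(a^{1/m}r)$. For $p\ge\pS$ put $U_\infty(r)=c_\infty r^{-m}$, where $c_\infty^{p-1}=m(N-2-m)$. We recall the following facts; see \cite{Wang} and \cite[Section~2.3]{HS}.
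\begin{itemize}
\item If $p=\pS$, then $U_1(r)=\big(1+\frac{r^{2+\sigma}}{(N+\sigma)(N-2)}\big)^{-\frac{N-2}{2+\sigma}}$.
\item If $\pS<p<\pJL$, then $U_1-U_\infty$ changes sign infinitely often.
\item If $p\ge\pJL$, then $pc_\infty^{p-1}\le(N-2)^2/4$, and $U_a\nearrow U_\infty$ as $a\to\infty$.
\end{itemize}
Note that $2m+2-N$ has the sign of $\pS-p$. For a radial steady state $U$, the function $v(\xi)=r^mU(r)$, $\xi=\log r$, solves
\begin{equation}\label{eq:EF}
v''-(2m+2-N)v'-m(N-2-m)v+|v|^{p-1}v=0.
\end{equation}
We set
\[
H[v]:=\frac12v'^2-\frac{m(N-2-m)}2v^2+\frac{|v|^{p+1}}{p+1}.
\]

\begin{lemma}\label{Lem:sub}
If $p<\pS$, then $r^mU_1$ is not bounded on $(0,\infty)$.
\end{lemma}

\begin{proof}
We have $H(-\infty)=0$ and $H'=(2m+2-N)v'^2$. If $v$ were bounded, so would be $v'$, and the orbit would accumulate at an equilibrium with $H>0$. But $H\le0$ at every equilibrium.
\end{proof}

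The next lemma rests on the Pohozaev identity of Giga and Kohn \cite{GK85}. For positive bounded profiles it is due to \cite{FT}.

\begin{lemma}\label{Lem:Poh}
Assume $p\le\pS$. Let $\varphi$ solve \eqref{eq:profile}, with $\varphi$ and $\varphi'$ bounded on $[1,\infty)$. Assume either that $\varphi\in C^2([0,\infty))$ and $\varphi'(0)=0$, or that $p=\pS$ and $y^m(|\varphi|+y|\varphi'|)\to0$ as $y\to0$. Then $\varphi\equiv0$.
\end{lemma}

\begin{proof}
Multiply \eqref{eq:profile} by $4(p+1)y\varphi'+(4(N+\sigma)-2y^2)\varphi$, and integrate by parts against $y^{N-1}e^{-y^2/4}\di y$ on $(\eps,1/\eps)$. The integrals containing $|\varphi|^{p+1}$ cancel, and the boundary terms vanish as $\eps\to0$. We obtain
\begin{multline*}
\int_0^\infty\Big[2(p-1)(2m+2-N)\varphi'^2\\
+(p-1)(y\varphi')^2+2\sigma\varphi\,y\varphi'+2\sigma m\varphi^2\Big]y^{N-1}e^{-y^2/4}\di y=0.
\end{multline*}
The first term is nonnegative. The remaining quadratic form in $(y\varphi',\varphi)$ is positive definite, because $2\sigma m(p-1)=2\sigma(2+\sigma)>\sigma^2$.
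\end{proof}

\section{Nondegeneracy at the origin and classification of blow-up rates}
\subsection{Nondegeneracy at the origin}

\begin{proposition}\label{Prop:nondeg}
Let $u$ be a radial solution of problem~\eqref{eq:P} with $T<\infty$. If $(T-t)^{m/2}M(t)\to0$ as $t\nearrow T$, then $0\notin B(u_0)$.
\end{proposition}

\begin{proof}
By \eqref{eq:sing}, both $u_\lambda$ and $-u_\lambda$ solve
\begin{equation}\label{eq:trunc}
v_t=\Delta v+\min\big\{|x|^\sigma|v|^{p-1},\,C_0(|x|^{-2}+|t|^{-1})\big\}v.
\end{equation}
We construct a supersolution in $[-2,2]^N\times[-1,0)$. Let $q=4/(p-1)$ and
\[
\Theta(y)=\int_0^\infty k^{q-1}e^{ky-k^2}\di k,\qquad b(z,t)=|t|^{-\frac1{p-1}}\Theta\big(z/\sqrt{|t|}\big)^{1/2}.
\]
The function $b^2=\int_0^\infty k^{q-1}e^{kz+k^2t}\di k$ solves the heat equation, increases in $z$, and is at most $\Gamma(q)|z|^{-q}$ for $z<0$. Hence $b_t-b_{zz}=(\Theta'/\Theta)^2b/(4|t|)$. Put
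\[
\bar u(x,t)=\delta\sum_{i=1}^N\big(b(x_i-1,t)+b(-x_i-1,t)\big),\qquad y=\frac{\max_i|x_i|-1}{\sqrt{|t|}}.
\]
Considering the largest of the $2N$ terms, we get
\[
\bar u_t-\Delta\bar u\ge\frac{(\Theta'/\Theta)^2(y)}{8N|t|}\,\bar u,\qquad
\bar u^{p-1}\le\frac{(2N\delta)^{p-1}\Theta(y)^{2/q}}{|t|}.
\]
Both $\Theta$ and $\Theta'/\Theta$ tend to $\infty$ as $y\to\infty$. Fix $Y>0$ with $(\Theta'/\Theta)^2\ge16NC_0$ on $[Y,\infty)$. Where $y\ge Y$ we have $|x|\ge1$, so the minimum in \eqref{eq:trunc} is at most $2C_0/|t|$, and $\bar u$ is a supersolution there. As $y\to-\infty$, we have $\Theta\sim\Gamma(q)|y|^{-q}$ and $\Theta'/\Theta\sim q/|y|$. Therefore $\Theta^{2/q}\le C(\Theta'/\Theta)^2$ on $(-\infty,Y]$, and $\bar u$ is a supersolution everywhere once $\delta$ is small.

Next fix $\tau\in(0,1)$ so small that $\delta\Theta(\tau^{-1/2})^{1/2}\ge(2C_0)^{1/(p-1)}$. By \eqref{eq:sing}, $|u_\lambda|\le\bar u$ on the boundary of the cube for $-\tau\le t<0$. By assumption, $|u_\lambda|\le\bar u$ at $t=-\tau$ if $\lambda$ is small. The comparison principle gives $|u_\lambda|\le\bar u$ for $-\tau\le t<0$, and $\bar u$ is bounded for $|x|\le1/2$.
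\end{proof}

\subsection{The value at the origin}

\begin{lemma}\label{Lem:center}
Let $u_j$ be radial solutions of problem~\eqref{eq:P} on $[0,t_j]$, and let $M_j$ be the maximum of $|u_j|$ on $\overline{B_1}\times[0,t_j]$. Assume that $M_j\to\infty$, $\|u_j(\cdot,0)\|_\infty/M_j\to0$, and $r^\sigma|u_j|^{p-1}\le C(r^{-2}+M_j^{2/m})$. Then
\[
\liminf_{j\to\infty}M_j^{-1}\max_{0\le t\le t_j}|u_j(0,t)|>0.
\]
\end{lemma}

\begin{proof}
We may assume that $M_j$ is attained at time $t_j$. Set $\lambda_j=M_j^{-1/m}$ and $v_j(x,s)=\lambda_j^mu_j(\lambda_jx,t_j+\lambda_j^2s)$. Then $|v_j|\le1=|v_j(x_j,0)|$ for some $x_j$, and
\[
r^\sigma|v_j|^{p-1}\le\min\{r^\sigma,C(r^{-2}+1)\}\le C'.
\]
Since $\sigma>0$, the points $x_j$ are bounded. The maximum principle gives $M_j\le e^{C't_j/\lambda_j^2}\|u_j(\cdot,0)\|_\infty$, so $t_j/\lambda_j^2\to\infty$. Every limit of $v_j$ is therefore a nonzero radial solution in $\R^N\times(-\infty,0]$. By Lemma~\ref{Lem:UC}, it does not vanish identically at $x=0$.
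\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{Thm:B}}]
By scale invariance, $\zeta:=2(T-t)u_t-ru_r-mu$ solves \eqref{eq:lin} with $V=pr^\sigma|u|^{p-1}$. Proposition~\ref{Prop:zero}, applied to $u$, shows that $\zeta(1,t)=-u_r(1,t)\ne0$ for $t$ near $T$. Applied to $\zeta$, it then shows that
\[
\zeta(0,t)=2(T-t)^{1-m/2}\frac{\di}{\di t}\big[(T-t)^{m/2}u(0,t)\big]\ne0
\]
for $t$ near $T$. Hence $(T-t)^{m/2}u(0,t)$ is eventually monotone and has a limit $\ell\in[-\infty,\infty]$. If $|\ell|=\infty$, we are in case (c).

Let $\ell$ be finite. If $(T-t_j)^{m/2}M(t_j)\to\infty$ along some $t_j\to T$, then Lemma~\ref{Lem:center} applies to $u_j=u$ by \eqref{eq:sing}, and contradicts $|u(0,t)|\le C(T-t)^{-m/2}$. So the blow-up is of Type I. Every limit $v$ of $u_\lambda$ as $\lambda\to0$ is then a radial solution in $\R^N\times(-\infty,0)$ with $v(0,t)=\ell|t|^{-m/2}$. By Lemma~\ref{Lem:UC} there is only one such solution. Thus the whole family converges, and $v$ is scale invariant:
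\[
v(x,t)=|t|^{-m/2}\varphi\big(|x|/\sqrt{|t|}\big),\qquad\varphi(0)=\ell.
\]
By \eqref{eq:sing}, $|w|\le C|y|^{-\sigma/(p-1)}$ for $|y|\ge1$. Hence $w(\cdot,s)\to\varphi$ uniformly.

If $\ell\ne0$, we are in case (b). Then $\varphi'$ is bounded, by \eqref{eq:sing} and interior estimates for $v$, and Lemma~\ref{Lem:Poh} gives $p>\pS$. If $\ell=0$, then $\varphi\equiv0$, and $0\notin B(u_0)$ by Proposition~\ref{Prop:nondeg}. The upper bound in (a) now follows from \eqref{eq:sing}, and the lower bound from comparison with the equation $z'=z^p$.
\end{proof}

\subsection{Limits of Type II solutions}
In case (c) we always normalize the sign of $u$ so that $\mu(t):=u(0,t)\to+\infty$.

\begin{proposition}\label{Prop:II}
In case {\rm(c)} there are times $t_j\nearrow T$ such that
\[
\mu(t_j)^{-1}u\big(\mu(t_j)^{-1/m}r,t_j\big)\to U_1(r)
\]
locally uniformly in $[0,\infty)$. Moreover, $r^mU_1$ is bounded.
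\end{proposition}

\begin{proof}
By the preceding proof, $\lambda(t):=\mu(t)^{-1/m}$ decreases near $T$, and $\lambda(t)^2=o(T-t)$. Lemma~\ref{Lem:center} gives $\max_{[0,t]}M\le C\mu(t)$ for $t$ near $T$. Choose $\tau_j\to T$ with $\lambda(\tau_j)^2\le j^{-2}(T-\tau_j)$. Let $t_j$ maximize $\lambda(t)^2+t/j$ on $[\tau_j,(\tau_j+T)/2]$, and put $\lambda_j=\lambda(t_j)$. Then $t_j-\tau_j\ge(\frac12-\frac1j)(T-\tau_j)$. So, for each $s\le0$ and large $j$,
\[
1\le\lambda(t_j+\lambda_j^2s)^2/\lambda_j^2\le1+|s|/j.
\]
Hence $\lambda_j^mu(\lambda_jx,t_j+\lambda_j^2s)$ converges to a bounded radial solution $v$ in $\R^N\times(-\infty,0]$ with $v(0,s)\equiv1$. By Lemma~\ref{Lem:UC}, $v$ coincides with its time translates, so $v=U_1$. Finally, \eqref{eq:sing} yields $r^{2+\sigma}|U_1|^{p-1}\le C_0$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{Thm:A}}, assuming Theorems~{\rm\ref{Thm:C}} and {\rm\ref{Thm:D}}]
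Existence follows from Theorems~\ref{Thm:C}(ii) and \ref{Thm:D}. Conversely, a radial Type II solution is in case (c). By Proposition~\ref{Prop:II} and Lemma~\ref{Lem:sub}, $p\ge\pS$. On compact time intervals, $u-U_\infty$ is negative near $r=0$ and at $r=1$. By Proposition~\ref{Prop:zero}, its number of sign changes is bounded for $T/2\le t<T$. By Proposition~\ref{Prop:II}, $U_1-U_\infty$ changes sign finitely often. Hence $p=\pS$ or $p\ge\pJL$. If $p=\pS$, Theorem~\ref{Thm:C}(i) shows that $N\le5$ and that $u$ is not nonnegative.
\end{proof}

\section{Critical case: exclusion of blow-up at the origin}
In this section and the next, $p=\pS$, so that $m=(N-2)/2$. By Theorem~\ref{Thm:B}, a radial solution that blows up at the origin is in case (c).

\subsection{Nonnegative solutions}
Here we use the argument of \cite{MM04}, which was applied to threshold solutions in \cite[Section~5]{HS}.

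\begin{proof}[Proof of Theorem~{\rm\ref{Thm:C}(i)} for $u\ge0$]
Suppose that (c) holds. Comparison with the heat equation gives $u\ge\delta>0$ on $[0,1/2]\times[T/2,T)$. By the formula for $U_1$, we have $U_a'\to-\infty$ as $a\to\infty$, uniformly on the set where $\delta\le U_a\le M(T/2)$. Also $U_a(1/2)\to0$. Thus, for large $a$, we have $\Z_{[0,1/2]}(u(\cdot,t)-U_a)\le1$ at $t=T/2$, and hence for all later $t$. Take $t_j$ from Proposition~\ref{Prop:II} and $a=\mu(t_j)/2$. Since $u(\cdot,t_j)-U_a$ is positive at both ends of $[0,1/2]$, it is nonnegative. Letting $j\to\infty$, we get $U_1\ge U_{1/2}$, which is false for large $r$.
\end{proof}

\subsection{Behavior on the self-similar scale}

\begin{lemma}\label{Lem:tangent}
Let $u$ be radial with $T<\infty$. As $\lambda\to0$, we have $u_\lambda\to0$ locally uniformly in $(\R^N\setminus\{0\})\times(-\infty,0)$, and $\partial_tu_\lambda\to0$ in $L^2_{\rm loc}(\R^N\times(-\infty,0))$.
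\end{lemma}

\begin{proof}
All spatial integrals in this proof are over $|y|<e^{s/2}$, with weight $e^{-|y|^2/4}$. Put
\[
\mathcal E(s)=\int\Big(\frac12|\nabla w|^2+\frac m4w^2-\frac{|y|^\sigma|w|^{p+1}}{p+1}\Big).
\]
Since the ball is star-shaped, the computation of \cite{GK87} gives
\[
\mathcal E'\le-\int w_s^2,\qquad\frac12\frac{\di}{\di s}\int w^2=-2\mathcal E+\frac{p-1}{p+1}\int|y|^\sigma|w|^{p+1}.
\]
By \eqref{eq:sing} and parabolic estimates, $|w|\le C(1+|y|^{-m})$ and $|\nabla w|\le C(1+|y|^{-m-1})$ for large $s$. In particular $\int w^2$ is bounded, which forces $\mathcal E\ge0$. It follows that $\int^\infty\!\int w_s^2<\infty$, and that $\int_s^{s+1}\!\int|y|^\sigma|w|^{p+1}$ is bounded.

Hence every limit of $w$ as $s\to\infty$, away from $y=0$, is a solution $\varphi$ of \eqref{eq:profile}, and $v(\xi)=e^{m\xi}\varphi(e^\xi)$ belongs to $L^{p+1}(-\infty,0)$. As $v$, $v'$, and $v''$ are bounded there, $v$ and $v'$ tend to $0$ at $-\infty$. By Lemma~\ref{Lem:Poh}, $\varphi\equiv0$. This proves the first assertion. By dominated convergence, $y\cdot\nabla w+mw\to0$ in $L^2_{\rm loc}(\R^N)$. The second assertion follows from $\partial_tu_\lambda=|t|^{-1-m/2}(w_s+\frac12y\cdot\nabla w+\frac m2w)$.
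\end{proof}

\subsection{A quantization inequality}
In the rest of this section $N\ge6$, so that $m\ge2$. Define $\kappa$ and $\eta$ by
\[
\kappa=\min\Big\{\frac12,\frac\sigma{2p}\Big\},\qquad(2\eta)^{p-1}=\kappa(2m-\kappa)<m^2.
\]
For functions on $\R$, put
\[
h[v]=v''-m^2v+|v|^{p-1}v,\qquad E[v]=\int_\R\Big(\frac{v'^2+m^2v^2}2-\frac{|v|^{p+1}}{p+1}\Big)\di\xi.
\]
Equation \eqref{eq:EF} now reads $h[v]=0$. Its solutions with $H=0$ are $0$ and the translates of $\pm Q$, where $Q$ is the positive even homoclinic solution. We have $\max Q>2\eta$ and $E[Q]>0$. Every solution satisfies
\begin{equation}\label{eq:convex}
(v^2)''\ge cv^2\quad\text{where}\quad|v|\le\eta.
\end{equation}
In particular, a solution with $|v|\le\eta$ on $\R$ vanishes.

\begin{lemma}\label{Lem:quant}
Let $v=v_j\in H^2(\R)$ satisfy $|v|+|v'|\le C$ on $\R$ and $|v|\le\eta$ on $[0,\infty)$. Put $d=d_j=\|e^{-\xi}h[v]\|_{L^2(-\infty,0)}$. If $\|h[v]\|_{L^2(\R)}+d\to0$ as $j\to\infty$, then
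\[
\dist\big(E[v],E[Q]\mathbb Z\big)\le C\|h[v]\|_{L^2(\R)}^2+o(1)\,d.
\]
\end{lemma}

\begin{proof}
Since $H[v]'=h[v]v'$, we have
\begin{equation}\label{eq:H}
|H[v](\xi)|\le Ce^\xi d\quad\text{for}\quad\xi\le0.
\end{equation}
By \eqref{eq:convex} and \eqref{eq:H}, every $C^1_{\rm loc}$ limit of translates of $v_j$ is $0$ or a translate of $\pm Q$. So, for large $j$, the compact set $\{|v|\ge2\eta\}$ consists of finitely many intervals. If it is empty, multiplying $h[v]$ by $v$ gives $\|v\|_{H^1}\le C\|h[v]\|_{L^2}$, and we are done. Otherwise let $0>a_1>\dots>a_n$ be the midpoints of the intervals, where $n$ may depend on $j$. Uniformly in $i$, we have $\pm v(\cdot+a_i)\to Q$ in $C^1_{\rm loc}$, and $a_i-a_{i+1}\to\infty$.

For $1\le i<n$, let $b_i$ minimize $|v|$ on $[a_{i+1},a_i]$. Then $v(b_i)\to0$, and the distances from $b_i$ to both endpoints tend to $\infty$. Since $v(b_i)v'(b_i)=0$, \eqref{eq:H} gives
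\[
\sum_i\big(v(b_i)^2+v'(b_i)^2\big)\le C\sum_i|H[v](b_i)|\le Cd\sum_ie^{b_i}=o(1)\,d.
\]
Put $b_0=\infty$ and $b_n=-\infty$. Let $V_i\in H^2(\R)$ equal $v$ on $(b_i,b_{i-1})$. Beyond each finite endpoint, let it equal the tangent line of $v$ multiplied by a fixed cut-off function of unit width. Then
\begin{equation}\label{eq:cut}
\sum_iE[V_i]=E[v]+o(1)\,d,\qquad\sum_i\|h[V_i]\|_{L^2}^2\le\|h[v]\|_{L^2}^2+o(1)\,d.
\end{equation}
For large fixed $L$, we have $|V_i|\le2\eta$ on $\{|\xi-a_i|>L\}$. Integrating $h[V_i]V_i$ over this set bounds the squared $H^1$ norm of $V_i$ there by $C\sum_\pm|V_iV_i'|(a_i\pm L)+C\|h[V_i]\|_{L^2}^2$. Hence $\pm V_i(\cdot+a_i)\to Q$ in $H^1(\R)$, uniformly in $i$.

After a small further translation, we can write this function as $Q+g$, with $g\perp Q'$ and $\|g\|_{H^1}\to0$. The operator $\partial_\xi^2-m^2+pQ^{p-1}$ is Fredholm, and its kernel is spanned by $Q'$. Therefore $\|g\|_{H^1}\le C\|h[V_i]\|_{L^2}$. Since $Q$ is a critical point of $E$, we get $|E[V_i]-E[Q]|\le C\|h[V_i]\|_{L^2}^2$. Summing over $i$ and using \eqref{eq:cut} completes the proof.
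\end{proof}

\subsection{Dissipation near a concentration point}

\begin{proposition}\label{Prop:diss}
Let $u_j$ be radial solutions of $u_t=\Delta u+f(u)$ in $B_2\times(-1,\frac54]$, and let $\eps_j\to0$. Assume that
\[
r^m(|u_j|+r|\partial_ru_j|)\le C,\qquad r^m|u_j|\le\eta\quad\text{for}\quad r\ge\eps_j.
\]
Assume also that $u_j\to0$ locally uniformly away from $r=0$, and that $\partial_tu_j\to0$ in $L^2$. Then
\[
\int_0^1\!\int_{B_{\eps_j}}|\partial_tu_j|^2\di x\di t=o(\eps_j^2).
\]
\end{proposition}

\begin{proof}
We drop the index $j$. Let $\delta\ge1/|\log\eps|$ be a sequence that tends to $0$ sufficiently slowly.

\smallskip\noindent\emph{Step 1: pointwise estimates.}
For $\beta>0$, the function $(r^2+t)^{-\beta/2}$ is a supersolution of the radial heat equation in every real dimension at least $\beta+5/2$. For $r\ge\eps$, $|u|$ is a subsolution of $W_t=\Delta W+\kappa(2m-\kappa)r^{-2}W$. The substitution $W=r^{-\kappa}\Psi$ turns this into the heat equation in dimension $N-2\kappa$. Since $\sup_{r\le3/2}r^{m+1}|u(r,-\frac34)|\to0$, comparison on $\eps\le r\le\frac32$, $t\ge-\frac34$, gives
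\[
|u|\le\eta\eps^{m-\kappa}r^{\kappa-2m}+\delta r^{-\kappa}\Big(1+(r^2+t+\tfrac34)^{-\frac{m+1-\kappa}2}\Big).
\]
By interior estimates, $|u|+r|u_r|\le C\eps^{m-\kappa}r^{\kappa-2m}+C\delta r^{-\kappa}$ for $2\eps\le r\le1$ and $t\ge-\frac12$. In this region, $z=u_r/r$ satisfies
\[
\Big|z_t-z_{rr}-\frac{N+1}rz_r\Big|\le Cr^{\sigma-2}(|u|+r|u_r|)^p\le C\eps^{m+1}r^{-N-3}+C\delta r^{\frac\sigma2-2},
\]
because $mp=m+2+\sigma$ and $\kappa p\le\sigma/2$. Moreover $|z(2\eps,t)|\le C\eps^{-m-2}$, $z(1,t)\to0$, and $\sup_{r\le1}r^{m+3}|z(r,-\frac12)|\to0$. We can therefore compare $\pm z$ with a fixed multiple of
\[
\eps^mr^{-N}(1-\eps/r)+\delta(2-r^{\sigma/2})+\delta(r^2+t+\tfrac12)^{-\frac{m+3}2}.
\]
After an integration from $r=1$, this gives
\begin{equation}\label{eq:neck}
|u_r|\le C(\eps^mr^{1-N}+\delta r),\qquad|u|\le C(\eps^mr^{2-N}+\delta)
\end{equation}
for $2\eps\le r\le1$ and $t\ge-\frac14$.

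\smallskip\noindent\emph{Step 2: localized energy.}
Define $\rho$ and $\rho_1$ by $\rho^N=\rho_1^{N-2}=\eps^m/\delta$. Then $\eps\ll\rho_1\ll\rho$ and $\rho^2|\log\eps|\to0$. Let $\chi$ be a smooth cut-off function, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
\begin{gather*}
J(t)=\int_0^{2\rho}\chi(r/\rho)^2\Big(\frac{u_r^2}2-\frac{r^\sigma|u|^{p+1}}{p+1}\Big)r^{N-1}\di r,\\
D(t)^2=\int_0^{2\rho}\chi(r/\rho)^2u_t^2\,r^{N-1}\di r.
\end{gather*}
Since $m\ge2$, we have $\delta\eps^m=o(\eps^2)$. By \eqref{eq:neck}, $|u_r|\le C\delta\rho$ on $[\rho,2\rho]$. Hence
\begin{equation}\label{eq:J}
|J'+D^2|\le\tfrac12D^2+C\delta^2\rho^N=\tfrac12D^2+o(\eps^2).
\end{equation}
For fixed $t\ge-\frac14$, let $v(\xi)=\chi(r/\rho_1)r^mu(r,t)$, where $r=\eps e^\xi$. Then $h[v]=r^{m+2}u_t$ for $r\le\rho_1$. By \eqref{eq:neck},
\[
\sup_{[\rho_1,2\rho_1]}r^{2m}(u^2+r^2u_r^2)+\int_{\rho_1}^{2\rho}(u_r^2+r^\sigma|u|^{p+1})r^{N-1}\di r\le C\delta\eps^m.
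\]
Consequently $E[v]=J(t)+o(\eps^2)$, $\|h[v]\|_{L^2}^2\le C\rho^2D^2+o(\eps^2)$, and $d\le\eps D$. Lemma~\ref{Lem:quant} gives, uniformly over the times at which $D\le1$,
\begin{equation}\label{eq:Loj}
\dist\big(J,E[Q]\mathbb Z\big)\le C\rho^2D^2+o(1)(\eps D+\eps^2).
\end{equation}

\smallskip\noindent\emph{Step 3: a differential inequality.}
Put $F(\tau)=\int_{-\tau}^{1+\tau}D^2\di t$ for $0\le\tau\le\frac14$. Then $F(\frac14)\to0$. By \eqref{eq:J}, the oscillation of $J$ tends to $0$, and
\[
F(\tau)\le2\big(J(-\tau)-J(1+\tau)\big)+o(\eps^2).
\]
If $F'(\tau)=D(-\tau)^2+D(1+\tau)^2\le1$, then \eqref{eq:Loj} holds at both times, with the same multiple of $E[Q]$. In that case
\[
F\le C\rho^2F'+\omega\eps\sqrt{F'}+\omega\eps^2,
\]
where $\omega=\omega_j\to0$. Suppose that $F(0)\ge c\eps^2$ along a subsequence. The last term can then be absorbed, and for every $\tau$ we get
\[
1\le C\Big(1+\frac{\rho^2}F+\frac{\omega^2\eps^2}{F^2}\Big)F'.
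\]
Integration gives $\frac14\le C\big(F(\frac14)+\rho^2|\log\eps|+\omega^2\big)\to0$, a contradiction. Hence $F(0)=o(\eps^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{Thm:C}(i)} for $N\ge6$]
Suppose that (c) holds. By Lemma~\ref{Lem:tangent}, $r^m|u|<\eta$ at $r=\sqrt{T-t}$ for $t$ near $T$. At each such time, $r^m|u|\ge\eta$ for some $r<\sqrt{T-t}$. Otherwise the supersolution $\eta r^{-m}$ would dominate $|u|$ in $\{r\le\sqrt{T-t}\}$ at all later times, contrary to Proposition~\ref{Prop:II}.

For large $j$, let $t_j$ be the last time at which $r^m|u|\ge\eta$ for some $r$ with $2^{-j}\le r/\sqrt{T-t}\le1$. Then $t_j<T$ by Lemma~\ref{Lem:tangent}, and $t_j\nearrow T$. The gaps $t_{j+1}-t_j$ tend to $0$ and are not eventually zero. So $t_j-t_{j-1}>t_{j+1}-t_j$ for infinitely many $j$, and we keep only these $j$. Put
\[
\lambda_j=2^{-j}\sqrt{T-t_j},\qquad\tau_j=\min\{t_j-t_{j-1},\tfrac34(T-t_j)\}>0.
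\]
In the region $r\le\sqrt{T-t}$, the definitions give:
\begin{itemize}
\item[(1)] $r^m|u|\le\eta$ for $r\ge3\lambda_j$ and $t>t_j-\tau_j$;
\item[(2)] $r^m|u(r,t_j)|\ge\eta$ for some $r\in[\lambda_j,2\lambda_j]$;
\item[(3)] $r^m|u(r,t_j+\tau_j)|\le\eta$ for $r\ge\lambda_j/2$.
\end{itemize}
For (3), note that either $t_j+\tau_j>t_{j+1}$ or $T-t_j-\tau_j=(T-t_j)/4$.

The integral $\iint u_t^2\di x\di t$ is scale invariant. By Lemma~\ref{Lem:tangent}, for each $K$ it tends to $0$ over
\[
\Big\{r\le K\sqrt{T-t_j},\quad\tfrac1{16}\le\frac{T-t}{T-t_j}\le2\Big\}.
\]
In this set $r^m(|u|+r|u_r|)\le C_K$, by \eqref{eq:sing} and interior estimates. Therefore $\lambda_j^mu(\lambda_jr,t_j)$ and $\lambda_j^mu(\lambda_jr,t_j+\tau_j)$ converge locally uniformly in $(0,\infty)$ to steady states $W_1$ and $W_2$. If $W_1=W_2$ on $[\frac12,3]$, then by (2) and (3) the function $r^m|W_1|$ has an interior maximum equal to $\eta$, which contradicts \eqref{eq:convex}. Hence
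\begin{equation}\label{eq:move}
c\lambda_j^2\le\int_{B_{3\lambda_j}}|u(x,t_j+\tau_j)-u(x,t_j)|^2\di x\le\tau_j\int_{t_j}^{t_j+\tau_j}\!\int_{B_{3\lambda_j}}u_t^2\di x\di t.
\end{equation}
In particular $\eps_j:=3\lambda_j/\sqrt{\tau_j}\to0$.

Set $u_j(x,t)=\tau_j^{m/2}u(\sqrt{\tau_j}\,x,t_j+\tau_jt)$ for $-1<t\le\frac54$. By (1) and Lemma~\ref{Lem:tangent}, for each $K$ and large $j$ we have $r^m|u_j|\le\eta$ on $[\eps_j,K]$. Every limit of $u_j$ away from the origin is thus a steady state bounded by $\eta r^{-m}$, and it vanishes by \eqref{eq:convex}. So Proposition~\ref{Prop:diss} applies. Its conclusion contradicts \eqref{eq:move}.
\end{proof}

\section{Critical case: threshold solutions in low dimensions}
Let $p=\pS$ and $3\le N\le5$. We use the following consequences of the formula for $U_1$:
\[
U_a\le Ca^{-1}r^{2-N},\qquad\|f(U_a)\|_{L^1(\R^N)}=C/a,
\]
\[
V_a:=pr^\sigma U_a^{p-1}\le C\lambda^{-2}(1+r/\lambda)^{-4-\sigma},\quad\text{where}\quad\lambda=a^{-1/m}.
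\]

\subsection{Definition of the threshold solution}
Let $A$ be the set of radial initial data whose solutions are global and tend to $0$ uniformly. It is open, since $0$ is asymptotically stable. The next lemma is a form of Kaplan's method.

\begin{lemma}\label{Lem:Kaplan}
For large $a$ there is a function $Y_a>0$ on $B_1$, with $\int Y_a=1$, which has the following properties. For each $K$, we have $Y_a\ge c_K\lambda^{-N}$ on $B_{K\lambda}$ if $a$ is large, where $\lambda=a^{-1/m}$. Every solution $u\ge-1$ with $u_0\in A$ satisfies
\begin{equation}\label{eq:Kaplan}
\int_{B_1}(u(x,t)-U_a)Y_a\di x\le C\quad\text{for}\quad t\ge0,
\end{equation}
with $C$ independent of $a$ and $u$.
\end{lemma}

\begin{proof}
Let $Y_a$ be the principal Dirichlet eigenfunction, $\Delta Y_a+V_aY_a=k_aY_a$. We have $\int_{\R^N}(|\nabla U_1|^2-V_1U_1^2)<0$, so testing with a rescaled cut-off of $U_1$ gives $k_a\ge c\lambda^{-2}$. Integrating the equation, we get
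\[
k_a+\int_{\partial B_1}|\partial_rY_a|=\int_{B_1}V_aY_a\le C\lambda^{-2}.
\]
By the decay of $V_a$, it follows that $\int_{B_{K_0\lambda}}Y_a\ge c$ for some fixed $K_0$. Harnack's inequality gives the lower bound for $Y_a$.

For $u\ge-1$, convexity gives $f(u)-f(U_a)\ge V_a(u-U_a)-1$. So the integral $z(t)$ in \eqref{eq:Kaplan} satisfies $z'\ge k_az-C\lambda^{-2}$. If $z>C\lambda^{-2}/k_a$ at some time, then $z$ increases from that time on. This is impossible, since $u\to0$.
\end{proof}

Let $b$ be large and $\delta=1/\log b$. Fix a smooth radial function $\chi$ with $0\le\chi\le1$, $\chi=1$ on $B_{1/2}$, and $\chi(1)=0$. Consider the data
\[
u_0^\alpha=(\alpha U_b-\delta)\chi,\qquad1\le\alpha\le2.
\]
They change sign once and are nonpositive for $r\ge1/2$. Their solutions satisfy $u^\alpha\ge-U_{2\delta}\ge-2\delta$. Since $U_a$ has no zero for $a\ne0$, the only radial steady state of problem~\eqref{eq:P} is $0$. The energy is a strict Lyapunov functional, so bounded global radial solutions tend to $0$. Consequently,
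\begin{equation}\label{eq:below}
u^\alpha(\cdot,t)\le U_a\ \text{ for some $t\ge0$ and $a>0$}\quad\Longrightarrow\quad u_0^\alpha\in A.
\end{equation}
In particular $u_0^1\in A$. On the other hand, $\int(u_0^2-U_b)Y_b\ge cb-1$, so $u_0^2\notin A$. Let $\alpha^*\in(1,2]$ be the least $\alpha$ with $u_0^\alpha\notin A$. We write $u=u^{\alpha^*}$ and $\mu(t)=u(0,t)$, and denote by $T\le\infty$ the existence time of $u$.

Apply Proposition~\ref{Prop:sing} and Lemma~\ref{Lem:Kaplan} for $\alpha<\alpha^*$, and let $\alpha\nearrow\alpha^*$. We find that $u$ satisfies \eqref{eq:Kaplan} and
\begin{equation}\label{eq:thr}
|u|\le Cr^{-m}\quad\text{for}\quad0\le t<T.
\end{equation}
Here and in the rest of this section, constants are independent of $b$.

\subsection{Properties of the threshold solution}

\begin{lemma}\label{Lem:shape}
For large $b$, the function $\mu$ is nondecreasing, and
\[
-2\delta\le u(r,t)\le CU_{\mu(t)}(r)\quad\text{for}\quad0\le r\le1,\ 0\le t<T.
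\]
\end{lemma}

\begin{proof}
Let $a>0$. As a function of $z=r^{2+\sigma}$, the derivative of $\alpha^*U_b-\delta-U_a$ has the form $c_1(1+c_2z)^{-k}-c_3(1+c_4z)^{-k}$ with positive constants, so it changes sign at most once. Hence $\Z_{[0,1]}(u(\cdot,t)-U_a)\le2$ at $t=0$, and thus for all $t$. If $\mu(t)>a$, this number is odd, so
\begin{equation}\label{eq:one}
\Z_{[0,1]}(u(\cdot,t)-U_a)=1\quad\text{for}\quad0<a<\mu(t).
\end{equation}
If $\mu$ fell below $a$ at a later time, the number would become $0$, contrary to \eqref{eq:below}. So $\mu$ is nondecreasing. Since $M(0)=\mu(0)$, Lemma~\ref{Lem:center} and \eqref{eq:thr} now give $M(t)\le C\mu(t)$.

Fix $t$, and write $\mu=\mu(t)$ and $\lambda=\mu^{-1/m}$. We have $U_{\mu/4}-U_{\mu/2}\ge c\mu$ on an annulus $K_0\lambda\le r\le2K_0\lambda$ with $K_0$ fixed. If $u\ge\max\{U_{\mu/2},U_{\mu/4}\}$ on $B_{K\lambda}$ with $K\ge2K_0$, then
\[
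\int_{B_1}(u-U_{\mu/2})Y_{\mu/2}\di x\ge c\mu-CK^{2-N}\mu-2\delta.
\]
For a large fixed $K$ and large $b$, this contradicts \eqref{eq:Kaplan}. By \eqref{eq:one}, we conclude that $u\le\max\{U_{\mu/2},U_{\mu/4}\}\le CU_\mu$ for $r\ge K\lambda$. For $r\le K\lambda$ we have $u\le C\mu\le CU_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{Thm:C}(ii)}]
It suffices to show that $T\le1$ for large $b$. Then $B(u_0)=\{0\}$ by \eqref{eq:thr}, and the blow-up is of Type II by Theorem~\ref{Thm:B}. Suppose that $T>1$ along a sequence $b\to\infty$. Since $m<2$, we can fix $\beta$ and $\theta$ with
\[
m<\beta<\min\{2,N-2\},\qquad0<\theta\le\tfrac15,\qquad1+\theta<\beta/m.
\]

\smallskip\noindent\emph{Step 1: a time of slow growth.}
Let $t_0$ maximize $\mu(t)^{-\theta}+t$ on $[0,1]$. Since $\mu\ge b/2$, we have $t_0\to1$. Put
\[
a=\mu(t_0),\qquad\lambda=a^{-1/m},\qquad\tau=a^{-\theta},\qquad L=a^{1+\theta}.
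\]
Then $L\lambda^2\le L\lambda^\beta=o(\delta)$. For $t\le t_0$ we have $\mu(t)^{-\theta}\le\tau+t_0-t$. It follows that
\begin{equation}\label{eq:slow}
0\le a-\mu(t)\le\theta^{-1}L(t_0-t)\quad\text{for}\quad t\le t_0,
\end{equation}
that $\mu\ge ca$ on $[t_0-\tau,t_0]$, and that
\begin{equation}\label{eq:past}
\mu(t)^{-1}\le Cb^{-1/2}(t_0-t)^{1/(2\theta)}\le Cb^{-1/2}(t_0-t)^{N/2}\quad\text{for}\quad t\le t_0-\tau.
\end{equation}
Set
\[
\phi=u-U_a,\qquad\omega(t)=\delta+L(t_0-t),\qquad\mathcal N=\sup_{0\le t\le t_0}\frac{\|\phi(\cdot,t)\|_\infty}{\omega(t)}.
\]
For $t\le t_0-\tau/2$ we have $\|\phi(\cdot,t)\|_\infty\le Ca\le C\omega(t)$.

\smallskip\noindent\emph{Step 2: the representation formula.}
Let $t_0-\tau/2\le t\le t_0$, and let $e^{t\Delta}$ be the Dirichlet heat semigroup. Duhamel's formula for $u$ and for $U_a-U_a(1)$, together with $\|U_a\|_{L^1(B_1)}+\|U_b\|_{L^1(B_1)}\le C/b$, gives
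\[
\phi(t)=-\delta e^{t\Delta}\chi+\int_0^te^{(t-s)\Delta}\big(f(u(s))-f(U_a)\big)\di s+O(1/b).
\]
Replacing $f(u)$ by $f(u_+)$ costs $O(\delta^p)$. For $s\le t_0-\tau$ we have $t-s\ge(t_0-s)/2$ and, by Lemma~\ref{Lem:shape}, $\|f(u_+)-f(U_a)\|_{L^1}\le C/\mu(s)$. By \eqref{eq:past}, these times contribute $O(b^{-1/2})$. For $s\ge t_0-\tau$ we have $u_+\le CU_a$, so $|f(u_+)-f(U_a)|\le CV_a|\phi|$. Therefore
\begin{equation}\label{eq:Duh}
|\phi(t)+\delta e^{t\Delta}\chi|\le C\int_{t_0-\tau}^te^{(t-s)\Delta}\big(V_a|\phi(s)|\big)\di s+o(\delta).
\end{equation}

Put $G_\rho=\rho^\beta(r+\rho)^{-2-\beta}$. Since $\beta<N-2$, we have $\|e^{s\Delta}G_\rho\|_\infty\le C\rho^\beta(s+\rho^2)^{-1-\beta/2}$. As $0<\beta<2$, it follows that
\begin{equation}\label{eq:kernel}
\int_0^1\|e^{s\Delta}G_\rho\|_\infty\di s\le C,\qquad\int_0^1s\|e^{s\Delta}G_\rho\|_\infty\di s\le C\rho^\beta.
\end{equation}
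Fix $\eps>0$ and $K>1$, and let $t_0-\tau\le s\le t_0$. For $r\ge K\lambda$,
\[
V_a|\phi(s)|\le CK^{-\beta}G_{K\lambda}\,\mathcal N\omega(s).
\]
For $r\le K\lambda$, apply \eqref{eq:UC} to $\phi$ at the scale $\lambda$. The rescaled potential has a uniform H\"older bound, because $|u|\le Ca$. By \eqref{eq:slow} and $\omega(s-\lambda^2)\le2\omega(s)$, we get
\[
V_a|\phi(s)|\le CG_\lambda\big(\eps\,\mathcal N\omega(s)+C_{\eps,K}L(t_0-s+\lambda^2)\big).
\]
Insert these two bounds in \eqref{eq:Duh}, and use \eqref{eq:kernel} and $L\lambda^\beta=o(\delta)$. For large $b$ we obtain
\begin{equation}\label{eq:final}
\|\phi(t)+\delta e^{t\Delta}\chi\|_\infty\le C(\eps+K^{-\beta})\mathcal N\omega(t)+C_{\eps,K}L(t_0-t)+o(\delta),
\end{equation}
where $C$ does not depend on $\eps$ or $K$.

\smallskip\noindent\emph{Step 3: conclusion.}
First choose $\eps$ and $K$ with $C(\eps+K^{-\beta})\le1/2$. Then \eqref{eq:final} and Step~1 show that $\mathcal N$ is bounded as $b\to\infty$. Now take arbitrary $\eps$ and $K$, and evaluate \eqref{eq:final} at $(0,t_0)$, where $\phi$ vanishes. Dividing by $\delta$ and letting $b\to\infty$, we get
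\[
0<[e^\Delta\chi](0)\le C(\eps+K^{-\beta}).
\]
This is false for small $\eps$ and large $K$.
\end{proof}

\section{Type II blow-up at and above the Joseph--Lundgren exponent}
Let $p\ge\pJL$. Following the idea of Herrero and Vel\'azquez \cite{HV}, we make $w$ approach $U_\infty$ along a decaying eigenfunction, and we control the lower modes by a degree argument. Since we do not seek exact rates, no description of the inner region is needed.

\subsection{Linearization at the singular steady state}
Let $\gamma$ be the smaller root of $\gamma(N-2-\gamma)=pc_\infty^{p-1}$. Then $\nu:=\gamma-m>0$ and $d:=N-2\gamma\ge2$. In this section $T=e^{-s_0}$ is prescribed, $w\ge0$ is extended by zero for $y\ge e^{s/2}$, and $y$ is the radial variable. For $0<y<e^{s/2}$, the function $\psi=y^\gamma(U_\infty-w)$ satisfies
\begin{equation}\label{eq:psi}
\psi_s=\mathcal L\psi-y^{\nu-2}G(y^{-\nu}\psi),\qquad\mathcal L=\partial_y^2+\Big(\frac{d-1}y-\frac y2\Big)\partial_y+\frac\nu2.
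\end{equation}
Here $G(q)=(c_\infty-q)^p-c_\infty^p+pc_\infty^{p-1}q\ge0$, and $G(q)=O(q^2)$ as $q\to0$.

The Laguerre operator $\mathcal L$ generates a positivity preserving self-adjoint semigroup on $X=L^2(y^{d-1}e^{-y^2/4}\di y)$. It has an orthogonal basis of even polynomials $e_i$ of degree $2i$, with
\[
\mathcal Le_i=-\Lambda_ie_i,\qquad\Lambda_i=i-\nu/2,\qquad e_i(0)=1.
\]
The leading coefficient of $e_i$ has sign $(-1)^i$. Fix an even $l$ with $\Lambda_l>1$. Choose $I=(y_0,y_1)$, $0<y_0<y_1$, such that $e_l$ and $e_{l+2}$ are positive on $[0,\infty)\setminus I$. Put $\|\phi\|_*=\|\phi\|_X+\sup_{[y_0/2,2y_1]}|\phi|$. If $\phi$ is continuous and orthogonal to $e_0,\dots,e_l$, the spectral theorem and local parabolic estimates give
\begin{equation}\label{eq:semi}
\begin{aligned}
\sup_I|e^{\tau\mathcal L}\phi|&\le C_1e^{-\Lambda_{l+1}\tau}\|\phi\|_*&&\text{for }\tau\ge0,\\
\|e^{\tau\mathcal L}\phi\|_*&\le C_1e^{-\Lambda_{l+1}\tau}\|\phi\|_*&&\text{for }\tau\ge1.
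\end{aligned}
\end{equation}
Let $C_2=1+\sup_{y\notin I}e_l/e_{l+2}$. Fix $S\ge2$ with $e^S\ge2(C_1+C_2)$, and then a small $\eta>0$. We decompose
\[
\psi(\cdot,s)=\eps(s)\Big(e_l+\sum_{i<l}\alpha_i(s)e_i+\phi(s)\Big),\qquad\phi(s)\perp e_0,\dots,e_l.
\]
We call the solution \emph{admissible at $s$} if it exists up to and including that time, and
\begin{gather*}
e^{-(\Lambda_l+1)s}\le\eps(s)\le e^{-(\Lambda_l-1)s},\qquad\|\phi(s)\|_*\le\eta,\\
0<\psi(y,s)\le\eps(s)(2e_l+e_{l+2})(y)\quad\text{for}\quad y>0,\ y\notin I.
\end{gather*}

\begin{lemma}\label{Lem:step}
Let $s$ be large. If the solution is admissible at $s$ and $|\alpha(s)|\le\eta$, then it is admissible at $s+S$, and
\begin{equation}\label{eq:expand}
\big|\alpha(s+S)-\big(e^{(l-i)S}\alpha_i(s)\big)_{i<l}\big|\le\eta.
\end{equation}
On $[s,s+S]$ we have $|\psi|\le C\eps(s)(1+y^{2l+4})$, and $\psi>0$ outside $I$.
\end{lemma}

\begin{proof}
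Write $\eps=\eps(s)$. For $0\le\tau\le S$ put
\[
\Psi(\tau)=e^{\tau\mathcal L}\psi(\cdot,s)/\eps,\qquad Z(\tau)=\psi(\cdot,s+\tau)/\eps-\Psi(\tau).
\]
By \eqref{eq:semi} and the smallness of $\eta$, we have $\frac34\le\Psi/(e^{-\Lambda_l\tau}e_l)\le\frac54$ on $\partial I$. Let $[0,\tau^*)\subset[0,S)$ be the largest interval on which the solution exists and
\[
\sup_I|Z|\le\tfrac14e^{-\Lambda_lS}\min_{\partial I}e_l.
\]
On this interval, $\frac12\le\psi/(\eps e^{-\Lambda_l\tau}e_l)\le\frac32$ on $\partial I$. Since $U_a\nearrow U_\infty$, for some large $a$ we have $u\le U_a$ on the parabolic boundary of the region $\{y\notin I\}$, and hence inside it. So $u$ stays bounded up to $\tau^*$, and $\psi>0$ outside $I$.

By \eqref{eq:psi}, $\psi$ is a subsolution of the linear equation. Comparison gives
\begin{equation}\label{eq:upper}
\psi\le\eps\big(\tfrac32e^{-\Lambda_l\tau}e_l+C_2e^{-\Lambda_{l+2}\tau}e_{l+2}\big)\quad\text{for}\quad y\notin I.
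\end{equation}
Indeed, this holds at $\tau=0$ and on $\partial I$. It holds near $y=0$ because $\psi\le c_\infty y^\nu$. It holds for $y\ge e^{s/2}$ because $\eps y^{2l+4-\nu}\ge e^s$ there.

By \eqref{eq:upper} and the positivity of the semigroup, $|\psi/\eps|+|\Psi|\le C(1+y^{2l+4})$. On each compact interval $J\subset(0,\infty)$, \eqref{eq:psi} then gives $|Z_\tau-\mathcal LZ|\le C_J\eps$ for large $s$. The function
\[
g(y)=1+y^{2l+6}-\log y
\]
belongs to $X$ and satisfies $g\ge1$. Because $d\ge2$, it also satisfies $\mathcal Lg\le C_3g$. Given $\delta>0$, choose $J$ such that $|Z|\le\delta g$ outside the interior of $J$. Since $Z(0)=0$, the maximum principle on $J$ gives $|Z|\le(\delta+C_J\eps)e^{(C_3+1)\tau}g$. Thus $|Z|\le o(1)g$ as $s\to\infty$, uniformly over the solutions considered. In particular $\tau^*=S$ and $\|Z(S)\|_*\to0$.

It follows that
\begin{gather*}
\eps(s+S)=(1+o(1))e^{-\Lambda_lS}\eps,\qquad\alpha_i(s+S)=e^{(l-i)S}\alpha_i(s)+o(1),\\
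\|\phi(s+S)\|_*\le C_1e^{-S}\eta+o(1).
\end{gather*}
Together with \eqref{eq:upper} and the choice of $S$, these prove the lemma.
\end{proof}

\subsection{Choice of the initial data}

\begin{proof}[Proof of Theorem~{\rm\ref{Thm:D}}]
For $\zeta\in\R^l$ with $|\zeta|\le2\eta$, put $P_\zeta=e_l+\sum_{i<l}\zeta_ie_i$. As $\eta$ is small, $\frac12e_l\le P_\zeta\le\frac32e_l$ outside $I$. For large $s_0$, set $\eps_0=e^{-(\Lambda_l-1/2)s_0}$ and
\[
w(y,s_0)=\big(U_\infty(y)-\eps_0y^{-\gamma}P_\zeta(y)\big)_+.
\]
This function is continuous, and it vanishes near $y=0$ and for $y\ge e^{s_0/2}$. It defines nonnegative data for problem~\eqref{eq:P}, which depend continuously on $\zeta$. Since $\psi(\cdot,s_0)=\min\{c_\infty y^\nu,\eps_0P_\zeta\}$, we have $\|\psi(\cdot,s_0)/\eps_0-P_\zeta\|_*\to0$ as $s_0\to\infty$, uniformly in $\zeta$. So the solution is admissible at $s_0$, and $\alpha(s_0)=\zeta+o(1)$.

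Put $s_n=s_0+nS$ and
\[
\Omega_n=\{\zeta;\ |\zeta|<2\eta\ \text{ and }\ |\alpha(s_j)|<\eta\ \text{ for }\ 0\le j\le n\}.
\]
By Lemma~\ref{Lem:step} and continuous dependence, $\Omega_n$ is open, and $\alpha(s_0),\dots,\alpha(s_{n+1})$ are defined and continuous on $\overline{\Omega_n}$. If $|\alpha(s_j)|=\eta$, then \eqref{eq:expand} gives
\[
\alpha(s_{j+1})\cdot\alpha(s_j)\ge(e^S-1)\eta^2>\eta^2,
\]
and in particular $|\alpha(s_{j+1})|>\eta$. Hence $|\alpha(s_n)|=\eta$ on $\partial\Omega_n$, and the segment from $\alpha(s_n)$ to $\alpha(s_{n+1})$ avoids $0$ there. By excision and homotopy invariance,
\[
\deg(\alpha(s_{n+1}),\Omega_{n+1},0)=\deg(\alpha(s_n),\Omega_n,0)=\dots=\deg(\alpha(s_0),\Omega_0,0)=1.
\]
The nested compact sets $\overline{\Omega_n}$ are therefore nonempty, and have a common point $\zeta$.

The corresponding solution is admissible at every $s_n$, so it exists on $[0,T)$. By Lemma~\ref{Lem:step}, $0\le u\le CU_\infty$, and $\psi\le Ce^{-(\Lambda_l-1)s}$ for $y\le y_0$. Take $y^\nu=C'e^{-(\Lambda_l-1)s}$ with a large constant $C'$. There $w\ge U_\infty/2$ for large $s$, and so
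\[
(T-t)^{m/2}M(t)\ge c(T-t)^{-(\Lambda_l-1)m/\nu}.
\]
Thus $u$ blows up at time $T$, and $B(u_0)=\{0\}$. Since $l$ can be taken arbitrarily large, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ang} S. Angenent, \emph{The zero set of a solution of a parabolic equation}, J. Reine Angew. Math. \textbf{390} (1988), 79--96.

\bibitem{BPQ} T. Bartsch, P. Pol\'a\v cik, and P. Quittner, \emph{Liouville-type theorems and asymptotic behavior of nodal radial solutions of semilinear heat equations}, J. Eur. Math. Soc. \textbf{13} (2011), 219--247.

\bibitem{CFG} X. Chen, M. Fila, and J.-S. Guo, \emph{Boundedness of global solutions of a supercritical parabolic equation}, Nonlinear Anal. \textbf{68} (2008), 621--628.

\bibitem{CP} X.-Y. Chen and P. Pol\'a\v cik, \emph{Asymptotic periodicity of positive solutions of reaction diffusion equations on a ball}, J. Reine Angew. Math. \textbf{472} (1996), 17--51.

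\bibitem{DMW} M. del Pino, M. Musso, and J. Wei, \emph{Type II blow-up in the 5-dimensional energy critical heat equation}, Acta Math. Sin. (Engl. Ser.) \textbf{35} (2019), 1027--1042.

\bibitem{DMWZZ} M. del Pino, M. Musso, J. Wei, Q. Zhang, and Y. Zhou, \emph{Type II finite time blow-up for the three dimensional energy critical heat equation}, arXiv:2002.05765.

\bibitem{FHV} S. Filippas, M. A. Herrero, and J. J. L. Vel\'azquez, \emph{Fast blow-up mechanisms for sign-changing solutions of a semilinear parabolic equation with critical nonlinearity}, Proc. R. Soc. Lond. A \textbf{456} (2000), 2957--2982.

\bibitem{FT} S. Filippas and A. Tertikas, \emph{On similarity solutions of a heat equation with a nonhomogeneous nonlinearity}, J. Differential Equations \textbf{165} (2000), 468--492.

\bibitem{GK85} Y. Giga and R. V. Kohn, \emph{Asymptotically self-similar blow-up of semilinear heat equations}, Comm. Pure Appl. Math. \textbf{38} (1985), 297--319.

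\bibitem{GK87} Y. Giga and R. V. Kohn, \emph{Characterizing blowup using similarity variables}, Indiana Univ. Math. J. \textbf{36} (1987), 1--40.

\bibitem{GLS} J.-S. Guo, C.-S. Lin, and M. Shimojo, \emph{Blow-up behavior for a parabolic equation with spatially dependent coefficient}, Dynam. Systems Appl. \textbf{19} (2010), 415--433.

\bibitem{GS11} J.-S. Guo and M. Shimojo, \emph{Blowing up at zero points of potential for an initial boundary value problem}, Commun. Pure Appl. Anal. \textbf{10} (2011), 161--177.

\bibitem{GS18} J.-S. Guo and Ph. Souplet, \emph{Excluding blowup at zero points of the potential by means of Liouville-type theorems}, J. Differential Equations \textbf{265} (2018), 4942--4964.

\bibitem{GWY} Y. Guo, W. Wang, and T. Yuan, \emph{A Liouville theorem for the H\'enon parabolic equation}, arXiv:2611.22568.

\bibitem{Har} J. Harada, \emph{A type II blowup for the six dimensional energy critical heat equation}, Ann. PDE \textbf{6} (2020), Paper No.~13.

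\bibitem{HV} M. A. Herrero and J. J. L. Vel\'azquez, \emph{Explosion de solutions d'\'equations paraboliques semilin\'eaires supercritiques}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{319} (1994), 141--145.

\bibitem{HS} K. Hisa and Y. Seki, \emph{On blow-up rate for the H\'enon parabolic equation with Sobolev supercritical nonlinearity}, arXiv:2512.23271.

\bibitem{JK} U. Jeong and T. Kim, \emph{Classification for the $2$-equivariant harmonic map heat flow and the radial energy-critical nonlinear heat equation in dimension $6$}, arXiv:2609.27683.

\bibitem{MM04} H. Matano and F. Merle, \emph{On nonexistence of type II blowup for a supercritical nonlinear heat equation}, Comm. Pure Appl. Math. \textbf{57} (2004), 1494--1541.

\bibitem{MM09} H. Matano and F. Merle, \emph{Classification of type I and type II behaviors for a supercritical nonlinear heat equation}, J. Funct. Anal. \textbf{256} (2009), 992--1064.

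\bibitem{MTZ} H. Miura, J. Takahashi, and Y. Zhou, \emph{Type I blow-up and energy collapsing for the energy-critical nonlinear heat equation in higher dimensions}, arXiv:2612.41244.

\bibitem{MS} A. Mukai and Y. Seki, \emph{Refined construction of type II blow-up solutions for semilinear heat equations with Joseph--Lundgren supercritical nonlinearity}, Discrete Contin. Dyn. Syst. \textbf{41} (2021), 4847--4885.

\bibitem{Phan13} Q. H. Phan, \emph{Singularity and blow-up estimates via Liouville-type theorems for Hardy--H\'enon parabolic equations}, J. Evol. Equ. \textbf{13} (2013), 411--442.

\bibitem{Phan17} Q. H. Phan, \emph{Blow-up rate estimates and Liouville type theorems for a semilinear heat equation with weighted source}, J. Dynam. Differential Equations \textbf{29} (2017), 1131--1144.

\bibitem{PQS} P. Pol\'a\v cik, P. Quittner, and Ph. Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems, I}, Duke Math. J. \textbf{139} (2007), 555--579.

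\bibitem{QS19} P. Quittner and Ph. Souplet, \emph{Superlinear parabolic problems}, 2nd ed., Birkh\"auser, Cham, 2019.

\bibitem{QS26} P. Quittner and Ph. Souplet, \emph{Oscillatory blow-up and gradient estimates for semilinear heat equations}, arXiv:2608.14257.

\bibitem{Sch} R. Schweyer, \emph{Type II blow-up for the four dimensional energy critical semi linear heat equation}, J. Funct. Anal. \textbf{263} (2012), 3922--3983.

\bibitem{Seki} Y. Seki, \emph{Type II blow-up mechanisms in a semilinear heat equation with critical Joseph--Lundgren exponent}, J. Funct. Anal. \textbf{275} (2018), 3380--3456.

\bibitem{Top} P. Topping, \emph{Repulsion and quantization in almost-harmonic maps, and asymptotics of the harmonic map flow}, Ann. of Math. \textbf{159} (2004), 465--534.

\bibitem{WW} K. Wang and J. Wei, \emph{Refined blowup analysis and nonexistence of Type II blowups for an energy critical nonlinear heat equation}, arXiv:2101.07186.

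\bibitem{Wang} X. Wang, \emph{On the Cauchy problem for reaction-diffusion equations}, Trans. Amer. Math. Soc. \textbf{337} (1993), 549--590.

\end{thebibliography}
\end{document}
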